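\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasistatic crack growth as the slow--loading limit of dynamic fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that dynamic crack evolutions governed by Griffith's criterion converge, under slow loading, to quasistatic Griffith evolutions. The setting is antiplane shear in a planar domain with a straight crack path. The motion of the tip is an unknown, and the material has a Kelvin--Voigt viscosity which vanishes in a disc around the tip. If this disc shrinks slowly enough, the limit is a vanishing viscosity solution, jumps included.
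\end{abstract}

\maketitle

\section{Introduction}

In the quasistatic theory of brittle fracture, a slowly loaded body is assumed to be in equilibrium at every time $\tau$. If the crack path is given, the length $\ell(\tau)$ of the crack follows Griffith's criterion
\begin{equation}\label{griffith}
\dot\ell\ge0,\qquad \mathcal G(\tau,\ell)\le\kappa(\ell),\qquad \big(\mathcal G(\tau,\ell)-\kappa(\ell)\big)\dot\ell=0,
\end{equation}
where $\mathcal G$ is the static energy release rate and $\kappa$ is the toughness. Since the energy need not be convex in $\ell$, the crack may have to jump, and~\eqref{griffith} does not say how. One answer is global minimization~\cite{FM}. Another one, studied in~\cite{NO,KMZ,LT}, is the rule
\begin{equation}\label{jump}
\mathcal G(\tau,\sigma)\ge\kappa(\sigma)\quad\text{for every length $\sigma$ crossed in a jump at time $\tau$}.
\end{equation}
Evolutions satisfying~\eqref{griffith} and~\eqref{jump} are called vanishing viscosity solutions, because they can be obtained by adding a small artificial friction to the law of the tip. It is a basic open problem to derive a quasistatic model of this kind from dynamic fracture, by letting the speed of the loading tend to zero.

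Such limits have been studied in perfect plasticity~\cite{DS}, in adhesive contact~\cite{Ro}, and for abstract rate--independent systems~\cite{RSS}, where inertia in general affects the jumps. The results closest to fracture concern the one--dimensional peeling test. Without damping, the limit may violate~\eqref{griffith}, see~\cite{LN}. With a frictional damping,~\eqref{griffith} is recovered in~\cite{Ri}, under assumptions on the toughness which exclude jumps at positive times. To our knowledge, there is no convergence result for a sharp crack in dimension greater than one. In that setting, the dynamic evolutions of~\cite{DLT,Ci} are selected by a maximal dissipation condition among cracks obeying a priori regularity bounds.

The natural way to remove the waves emitted by a crack is the Kelvin--Voigt viscosity. However, this leads to the viscoelastic paradox: the energy is balanced without any surface term, so that the crack cannot grow~\cite{DL}. Caponi and Sapio~\cite{CS} proposed to multiply the viscosity by $\Psi^2$, with $\Psi$ a Lipschitz function vanishing near the tip. They solved the resulting equation for prescribed cracks, and showed by an example that the paradox disappears. We apply their idea to the quasistatic limit. We consider
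\begin{equation}\label{eq}
\ddot u-\Delta u-\Div(\Psi^2\nabla\dot u)=0\quad\text{in }\Omega\setminus\Gamma_{s(t)},\qquad u(t)=w(\e t)\quad\text{on }\partial_D\Omega,
\end{equation}
where $\Omega\subset\R^2$, $\Gamma_s$ is a straight crack of length $s$, and $\e$ is the speed of the loading. The function $\Psi$ is $0$ within distance $\delta$ from the tip and $1$ beyond distance $2\delta$. The length $s(t)$ is unknown and obeys Griffith's dynamic criterion, with no regularization.

Our main result is Theorem~\ref{thm:main}. If $\e/\delta\to0$, then $s(\tau/\e)$ converges, up to subsequences, to a solution of~\eqref{griffith}. If moreover $\delta\to0$, the limit satisfies~\eqref{jump}. Hence vanishing viscosity solutions arise from a model with inertia, in which viscosity acts only in the bulk. The result holds for every dynamic evolution. It requires neither convexity of the energy, nor monotone loading, nor initial data in equilibrium.

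The proof has two ingredients. The first is Theorem~\ref{thm:decay}: the energy in excess of equilibrium is integrable over the whole interval $(0,T/\e)$, uniformly in $\e$ and $\delta$. We obtain it from Morawetz's multiplier~\cite{Mo}, centered at the moving tip and applied to the total stress, in the spirit of~\cite{LR,Te}. The second is the paradox itself. As $\delta\to0$, it prevents the crack from advancing on bounded intervals of the time $t$. The body then remains in equilibrium even during a jump, and has no spare energy to carry the tip through a region where $\mathcal G<\kappa$. We do not treat curved or unknown paths, nor plane elasticity, and we do not claim that the condition $\e/\delta\to0$ is necessary.

Section~\ref{sec:not} contains the assumptions and the definition of dynamic evolution. In Section~\ref{sec:ex} we show that such evolutions exist, by gluing the solution of Kostrov~\cite{Ko} and Eshelby~\cite{Es} to the one of~\cite{CS}. The decay estimate is proved in Section~\ref{sec:decay}, and the limit is studied in Section~\ref{sec:limit}. Finally, in Section~\ref{sec:example} we compute the limit for a proportional loading.

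\section{Notation and Preliminary Results}\label{sec:not}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with $\Omega\cap\{x_2=0\}=(0,L)\times\{0\}$, and let $\partial_D\Omega\subset\partial\Omega$ be a Borel set. For $\sigma\in(0,L]$ we set $\Gamma_\sigma:=[0,\sigma]\times\{0\}$,
\[
V_\sigma:=H^1(\Omega\setminus\Gamma_\sigma),\qquad V_\sigma^D:=\{u\in V_\sigma:u=0\text{ on }\partial_D\Omega\},\qquad H:=L^2(\Omega).
\]
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the scalar product and the norm of $H$ and of $L^2(\Omega;\R^2)$. Gradients are always taken off the crack. The disc of radius $R$ centered at $\sigma e_1$ is $B_R(\sigma)$. We fix $T>0$ and $s_0\in(0,L)$, and we assume:
\begin{itemize}
\item[(H1)] the sets $\Omega^\pm:=\Omega\cap\{\pm x_2>0\}$ are connected and Lipschitz, and $\mathcal H^1(\partial_D\Omega\cap\partial\Omega^\pm)>0$;
\item[(H2)] $\kappa\colon[s_0,L)\to(0,\infty)$ is continuous and $\int_{s_0}^L\kappa\de\sigma=\infty$;
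\item[(H3)] $w\in C^2([0,T];V_{s_0})$, $u^0\in w(0)+V_{s_0}^D$, and $u^1\in H$;
\item[(H4)] $\psi\colon[0,\infty)\to[0,1]$ is Lipschitz, $\psi=0$ on $[0,1]$, and $\psi=1$ on $[2,\infty)$.
\end{itemize}
By (H1), Poincar\'e's inequality holds in $V_L^D$. The divergence of the integral in (H2) only serves to keep the tip away from $\partial\Omega$, and it can be arranged by changing $\kappa$ near $L$. Unless otherwise stated, constants $C$ depend only on the data in (H1)--(H4).

Let $U(\tau,\sigma)$ be the minimizer of $\frac12\norm{\nabla u}^2$ on $w(\tau)+V_\sigma^D$, and let $\mathcal E(\tau,\sigma)$ be the minimum. We recall some classical facts.

\begin{lemma}\label{lem:static}
Let $s_1\in(s_0,L)$. On $[0,T]\times[s_0,s_1]$ the map $U$ is Lipschitz into $H$ and continuous into $V_L$, and $\mathcal E$ is of class $C^1$. Moreover $\partial_\tau\mathcal E=(\nabla U,\nabla w')$ and
\begin{equation}\label{Gstat}
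\mathcal G(\tau,\sigma):=-\partial_\sigma\mathcal E(\tau,\sigma)=\int_\Omega\Big(\partial_1U\,\nabla U\cdot\nabla\varphi-\frac12|\nabla U|^2\partial_1\varphi\Big)\de x
\end{equation}
for every $\varphi\in C_c^\infty(\Omega)$ equal to $1$ near $\sigma e_1$. Finally, there is $C=C(s_1)$ such that
\begin{equation}\label{density}
\int_{B_R(\sigma)}|\nabla U(\tau,\sigma)|^2\de x\le CR\quad\text{whenever }B_R(\sigma)\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
For small $h$, the diffeomorphism $\Phi_h(x):=x+h\varphi(x)e_1$ maps $\Gamma_\sigma$ onto $\Gamma_{\sigma+h}$. Thus $U(\tau,\sigma+h)\circ\Phi_h$ minimizes on $w(\tau)+V_\sigma^D$ a coercive quadratic form depending smoothly on $h$, and is a $C^1$ function of $(\tau,h)$ with values in $V_\sigma$. This gives the stated regularity, and differentiating the minimum gives the two formulas. In a slit disc, $U$ is a series of the functions $r^{j/2}\cos(j(\theta+\pi)/2)$, $j\ge0$. Hence $R^{-1}\int_{B_R(\sigma)}|\nabla U|^2\de x$ is nondecreasing in $R$, which implies~\eqref{density}.
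\end{proof}

Let $\e\in(0,1]$ and $\delta>0$. We set $T_\e:=T/\e$ and $w_\e(t):=w(\e t)$. Given a Lipschitz function $s$, we define
\[
r(t,x):=|x-s(t)e_1|,\qquad \Psi(t,x):=\psi(r(t,x)/\delta).
\]
As in~\cite{CS}, the product $\Psi\nabla\dot u$ is understood as
\begin{equation}\label{q}
q:=\nabla(\Psi\dot u)-\dot u\nabla\Psi=\partial_t(\Psi\nabla u)-\dot\Psi\nabla u.
\end{equation}
The two expressions agree in the sense of distributions whenever $u$ is of class $H^1$ in $(t,x)$. A subscript $h$ denotes convolution with a smooth even mollifier $\rho_h$ of radius $h$, in variables that will be specified. Friedrichs' lemma~\cite{Fri} states that $\Psi\partial_tf_h-(\Psi\partial_tf)_h\to0$ in $L^2_{loc}$ if $\Psi$ is Lipschitz and $f\in L^2_{loc}$. Therefore, if $q\in L^2$ and we mollify in $t$ or in $(t,x)$,
\begin{equation}\label{fried}
\Psi\nabla\dot u_h\to q\quad\text{in $L^2$, locally in the mollified variables.}
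\end{equation}

Let $e:=\frac12(\dot u^2+|\nabla u|^2)$ and $E(t):=\int e(t,x)\de x$, and let $e^0$ and $E^0$ be the same quantities computed on the initial data. The balances of energy and of momentum are expressed through
\begin{align*}
\mathcal I(\varphi)&:=\iint\big(e\dot\varphi-\dot u\nabla u\cdot\nabla\varphi\big)\de x\de t+\int e^0\varphi(0)\de x,\\
\mathcal J(\varphi)&:=\iint\Big(\partial_1u\,(\nabla u\cdot\nabla\varphi-\dot u\dot\varphi)+\frac12(\dot u^2-|\nabla u|^2)\partial_1\varphi\Big)\de x\de t-\int u^1\partial_1u^0\varphi(0)\de x.
\end{align*}
Both vanish on smooth solutions of the wave equation, for compactly supported $\varphi$. The work of the loading is
\[
\mathcal W(t):=\int_0^t\big[(\nabla u+\Psi q,\nabla\dot w_\e)-(\dot u,\ddot w_\e)\big]\de t'+(\dot u(t),\dot w_\e(t))-(u^1,\dot w_\e(0)).
\]

\begin{definition}[Dynamic evolution]\label{def:dyn}
A \emph{dynamic evolution} with parameters $(\e,\delta)$ is a pair $(u,s)$ with the following properties. The function $s\colon[0,T_\e]\to[s_0,L)$ is Lipschitz, $s(0)=s_0$, and $0\le\dot s<1$ a.e. The function $u$ belongs to $L^\infty(0,T_\e;V_L)\cap W^{1,\infty}(0,T_\e;H)$, $u(0)=u^0$, and $\Psi\dot u\in L^2(0,T_\e;V_L)$. For a.e.\ $t$ we have $u(t)-w_\e(t)\in V_{s(t)}^D$ and $\Psi(t)\dot u(t)\in V_{s(t)}$. Moreover:
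\begin{itemize}
\item[(D1)] for every $\varphi\in L^2(0,T_\e;V_L)\cap H^1(0,T_\e;H)$ with $\varphi(t)\in V^D_{s(t)}$ a.e.\ and $\varphi(T_\e)=0$,
\[
\int_0^{T_\e}\big[-(\dot u,\dot\varphi)+(\nabla u+\Psi q,\nabla\varphi)\big]\de t=(u^1,\varphi(0));
\]
\item[(D2)] for a.e.\ $t$,
\[
E(t)+\int_0^t\norm q^2\de t'+\int_{s_0}^{s(t)}\kappa\de\sigma=E^0+\mathcal W(t);
\]
\item[(D3)] there is a function $G$, with $0\le G\le\kappa(s)$ and $(G-\kappa(s))\dot s=0$ a.e., such that
\[
\mathcal J(\varphi)=\int_0^{T_\e}G(t)\varphi(t,s(t)e_1)\de t
\]
for every Lipschitz $\varphi$ with compact support in $\{(t,x)\in[0,T_\e)\times\Omega:r<\delta\}$.
\end{itemize}
\end{definition}

The identity in (D3) is the weak form of the dynamic $J$--integral, see~\cite[Chapter 5]{Fr} and compare with~\eqref{Gstat}. Thus $G$ is the dynamic energy release rate, and (D3) is Griffith's dynamic criterion.

\begin{lemma}\label{lem:apriori}
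There are $C>0$ and $s_1\in(s_0,L)$, independent of $\e$ and $\delta$, such that every dynamic evolution on an interval $[0,T']\subset[0,T_\e]$ satisfies
\begin{equation}\label{apriori}
\norm E_{L^\infty(0,T')}+\int_0^{T'}\norm q^2\de t\le C,\qquad s(T')\le s_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the left--hand side of the first inequality. Since $\dot w_\e$ and $\ddot w_\e$ are $O(\e)$ in $V_L$ and $T'\le T/\e$, we have $|\mathcal W|\le C(1+\sqrt M)$. Then (D2) bounds $M$ and $\int_{s_0}^{s(T')}\kappa\de\sigma$, and we conclude by (H2).
\end{proof}

From now on we assume
\[
0<\delta\le\delta_0:=\min\Big\{1,\ \tfrac1{12}\dist\big([s_0,s_1]\times\{0\},\partial\Omega\big)\Big\}.
\]

\section{Existence}\label{sec:ex}

The following result ensures that our main theorem is not empty. It is proved at the end of the section.

\begin{theorem}\label{thm:ex}
For every $\e\in(0,1]$ and $\delta\in(0,\delta_0]$ there exists a dynamic evolution.
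\end{theorem}

We first study the undamped wave equation in $\R^2$ with the crack $(-\infty,s(t)]\times\{0\}$. Weak solutions are defined as in (D1), with $\Psi=0$. We call a Lipschitz function $s\colon\R\to\R$ \emph{admissible} if $s=0$ on $(-\infty,0]$ and $0\le\dot s\le1$. In the coordinates $\xi:=t-x_1$ and $\eta:=t+x_1$, the trajectory of the tip is a graph $\xi=\gamma(\eta)$, and along it
\begin{equation}\label{slope}
m:=\gamma'=\frac{1-\dot s}{1+\dot s},\qquad (1+m)\de\eta=2\de t,\qquad(1-m)\de\eta=2\dot s\de t.
\end{equation}
Conversely, every Lipschitz $\gamma$ with $0\le\gamma'\le1$ and $\gamma(\eta)=\eta$ for $\eta\le0$ comes from an admissible $s$. The crack corresponds to the set $A:=\{x_1<s(t)\}=\{\xi>\gamma(\eta)\}$.

The data $(u^0,u^1)$ belong to $H^1(\R^2\setminus((-\infty,0]\times\{0\}))\times L^2(\R^2)$. We call them \emph{regular} if their even parts with respect to $x_2$ are in $C_c^\infty(\R^2)$, and their odd parts agree on $\{x_2>0\}$ with even functions in $C_c^\infty(\R^2\setminus([0,\infty)\times\{0\}))$. Regular data are dense, because the odd part of $u^0$ has zero trace on $(0,\infty)\times\{0\}$.

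\begin{lemma}\label{lem:kostrov}
Let $s$ be admissible. There is a linear map $(u^0,u^1)\mapsto(u,K)$ such that $u$ is a weak solution on $(0,\infty)$ attaining the data strongly, $E\le E^0$, and $\int_0^\infty K^2\de\eta\le4E^0$. Setting $G(t):=K(t+s(t))^2$, we have
\begin{equation}\label{IJ}
\mathcal I(\varphi)=\int_0^\infty G\dot s\,\varphi(t,s(t)e_1)\de t,\qquad\mathcal J(\varphi)=\int_0^\infty G\,\varphi(t,s(t)e_1)\de t
\end{equation}
for every Lipschitz $\varphi$ with compact support in $[0,\infty)\times\R^2$. For regular data there is a smooth function $k$, independent of $s$, such that
\begin{equation}\label{K}
K(\eta)=\sqrt2\,k(\gamma(\eta),\eta)\,m(\eta)^{1/4}.
\end{equation}
For all data, $K=0$ a.e.\ on $\{m=0\}$.
\end{lemma}

\begin{proof}
It is enough to consider regular data, since the two bounds allow us to extend the map by continuity. The wave equation on an increasing family of spaces always has a weak solution with $E\le E^0$, obtained by time discretization~\cite{DL,DT}. Let $u$ be any weak solution with bounded energy. Its even part is a smooth solution of the wave equation in $\R^2$.

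\emph{Step 1: Kostrov's formula.} Let $u^N$ be the smooth even solution of the wave equation in $\R\times\R^2$ whose data agree on $\{x_2>0\}$ with the odd parts of $(u^0,u^1)$. For some $t_0>0$ it vanishes near $[0,\infty)\times\{0\}$ when $|t|\le t_0$. On $\{x_2>0\}$, let $v$ be the odd part of $u$ minus $u^N$ for $t>0$, and let $v=0$ for $t<0$. Then $v$ solves the wave equation in $\R\times\{x_2>0\}$, and its weak normal derivative $p:=\partial_2v|_{x_2=0}$ vanishes in $A$. Take a smooth $\chi(t)$ equal to $0$ for $t\le-t_0$ and to $1$ for $t\ge0$, and set
\[
\phi^N:=\chi u^N|_{x_2=0},\qquad\phi:=\phi^N+v|_{x_2=0}.
\]
Then $\phi\in H^{1/2}_{loc}(\R^2)$ is supported in $\overline A$, and $2\phi$ is the jump of $u$ for $t>0$.

Let $D_\xi^{-1/2}$ be the convolution in $\xi$ with $(\pi\xi)^{-1/2}1_{\{\xi>0\}}$, let $D_\xi^{1/2}:=\partial_\xi D_\xi^{-1/2}$, and similarly for $\eta$. These operators commute on distributions supported in $\{t\ge-t_0\}$, and $D^{1/2}$ is the inverse of $D^{-1/2}$. Taking the Laplace transform in $t$ and the Fourier transform in $x_1$, with dual variables $\lambda$ and $\omega$, we find $\hat v=\hat v|_{x_2=0}\exp(-x_2\sqrt{\lambda^2+\omega^2})$. Since $\sqrt{\lambda^2+\omega^2}=\sqrt{\lambda-i\omega}\sqrt{\lambda+i\omega}$ for $\operatorname{Re}\lambda>0$, this means $p=-2D_\xi^{1/2}D_\eta^{1/2}(\phi-\phi^N)$, that is,
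\[
D_\xi^{1/2}\phi+\tfrac12D_\eta^{-1/2}p=k,\qquad k:=D_\xi^{1/2}\phi^N\in C^\infty(\R^2).
\]
The first term is in $L^2_{loc}$ and is supported in $\overline A$. The second one vanishes in $A$, because $\gamma$ is nondecreasing. As $\partial A$ is negligible, we conclude that
\begin{equation}\label{WH}
\phi=D_\xi^{-1/2}(1_Ak),\qquad p=2D_\eta^{1/2}(1_{A^c}k).
\end{equation}
Hence $u$ is unique, and so it is linear in the data. On $\{x_1\ge0\}$ the function $k$ does not depend on $\chi$, is linear in the data, and vanishes for $t<t_0$. In particular $v=0$ for $t<t_0$. Thus the data are attained strongly, and it suffices to prove~\eqref{IJ} when $\varphi$ is supported in $\{t>0\}$.

\emph{Step 2: the fluxes at the tip.} We mollify in $(\xi,\eta)$. By the equation, $u_h$ is smooth up to $\{x_2=0\}$ from each side. Multiplying its equation by $\varphi\dot u_h$ and by $\varphi\partial_1u_h$ we obtain
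\begin{equation}\label{flux}
\mathcal I(\varphi)=\lim_{h\to0}\iint p_h(\partial_\xi+\partial_\eta)\phi_h\,\varphi\de\xi\de\eta,\qquad\mathcal J(\varphi)=\lim_{h\to0}\iint p_h(\partial_\xi-\partial_\eta)\phi_h\,\varphi\de\xi\de\eta.
\end{equation}
The integrands vanish outside the strip $|\xi-\gamma(\eta)|\le2h$. By~\eqref{WH}, on bounded sets $|\phi|\le C(\xi-\gamma(\eta))_+^{1/2}$, while $\norm{D_\eta^{1/2}\rho_h}_{L^1}=Ch^{-1/2}$. So $p_h$ and the derivatives of $\phi_h$ are $O(h^{-1/2})$ in the strip, and the integrals in $\xi$ are bounded uniformly in $h$ and $\eta$.

Fix a point $\eta_0$ where $\gamma$ is differentiable, and write $m=\gamma'(\eta_0)$ and $k_0=k(\gamma(\eta_0),\eta_0)$. In the variables given by $(\xi,\eta)=(\gamma(\eta_0),\eta_0)+h(\xi',\eta')$, we have
\[
h^{-1/2}\phi\to\frac{2k_0}{\sqrt\pi}(\xi'-m\eta')_+^{1/2}\ \text{ locally uniformly},\qquad1_{A^c}k\to k_01_{\{\xi'<m\eta'\}}\ \text{ a.e.}
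\]
By dominated convergence,
\[
h^{1/2}p_h\to2k_0\,(D_\eta^{1/2}\rho_1)*1_{\{\xi'<m\eta'\}}=\frac{2k_0\sqrt m}{\sqrt\pi}\,\rho_1*(m\eta'-\xi')_+^{-1/2}.
\]
This is true also for $m=0$, since $D_\eta^{1/2}\rho_1$ has zero integral in $\eta$. Now $\int(a-y)_+^{-1/2}(y-b)_+^{-1/2}\de y=\pi1_{\{a>b\}}$, and the average of this quantity is $\pi/2$ when $a$ and $b$ are independent and have the same density. Therefore, at $\eta=\eta_0$,
\[
\int p_h\partial_\xi\phi_h\de\xi\to k_0^2\sqrt m,\qquad\int p_h\partial_\eta\phi_h\de\xi\to-mk_0^2\sqrt m.
\]
Together with~\eqref{flux} and~\eqref{slope}, this gives~\eqref{IJ} with $K$ as in~\eqref{K}. Finally, let $\varphi$ approach a function of $t$ decreasing from $1$ to $0$. Since $|\int\dot u\,\partial_1u\de x|\le E^0$, the second identity yields $\int_0^\infty G\de t\le2E^0$, and so $\int_0^\infty K^2\de\eta\le4E^0$.
\end{proof}

\begin{lemma}\label{lem:plane}
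Let $\tilde\kappa\colon\R\to\R$ be continuous and bounded, with $\inf\tilde\kappa>0$. For all data there is an admissible $s$ such that $\dot s<1$, $G\le\tilde\kappa(s)$, and $(G-\tilde\kappa(s))\dot s=0$ a.e.\ in $(0,\infty)$.
\end{lemma}

\begin{proof}
We approximate the data by regular data $d_j$, with associated functions $k_j$. Let
\[
c(\xi,\eta):=\tilde\kappa\Big(\frac{\eta-\xi}2\Big)^{1/2},\qquad F_j:=\frac{c}{\max\{c,\sqrt2|k_j|\}}.
\]
By Peano's theorem there is $\gamma_n$ with $\gamma_n(0)=0$ and $m_n:=\gamma_n'=F_n(\gamma_n,\eta)^4$ on $[0,\infty)$. Along a subsequence, $\gamma_n\to\gamma$ locally uniformly. Let $K_{n,j}$ be given by Lemma~\ref{lem:kostrov} for the curve $\gamma_n$ and the data $d_j$. By~\eqref{K}, along $\gamma_n$ we have
\begin{equation}\label{Gn}
|K_{n,n}|\le c,\qquad |K_{n,n}|=c\ \text{ where }m_n<1.
\end{equation}
Moreover $\norm{K_{n,j}-K_{n,n}}_{L^2}\to0$ as $j,n\to\infty$, because the bound of Lemma~\ref{lem:kostrov} does not depend on the curve. We claim that, along $\gamma_n$,
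\begin{equation}\label{claim}
|m_n^{1/4}-F_j|\le|K_{n,j}-K_{n,n}|/c.
\end{equation}
Put $\mu:=m_n^{1/4}$ and $b:=\sqrt2|k_j|$, so that $|K_{n,j}|=b\mu$. If $\mu>F_j$, then $b>c$ and $\mu-F_j=(b\mu-c)/b\le(b\mu-|K_{n,n}|)/c$. If $\mu<F_j$, then $|K_{n,n}|=c$ and $F_j-\mu\le1-\mu/F_j\le(c-b\mu)/c$. This proves the claim.

Since each $F_j$ is continuous,~\eqref{claim} shows that $m_n^{1/4}$ is a Cauchy sequence in $L^2_{loc}$. Hence $m_n\to m=\gamma'$ in $L^1_{loc}$. By~\eqref{K}, for fixed $j$ the functions $K_{n,j}$ converge in $L^2_{loc}$ to the one associated with $\gamma$ and $d_j$. Letting $j\to\infty$ we deduce that $K_{n,n}\to K$ in $L^2_{loc}$, where $K$ is associated with $\gamma$ and the given data. Along a subsequence converging a.e.,~\eqref{Gn} passes to the limit. As $K=0$ on $\{m=0\}$ and $|K|=c$ on $\{m<1\}$, we also have $m>0$ a.e., that is, $\dot s<1$.
\end{proof}

We now glue. The use of the finite speed of propagation in the region where $\Psi=0$ follows the uniqueness proof of~\cite{CS}.

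\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We first construct the evolution on $[0,t_*]$, with $t_*:=\min\{\delta/16,T_\e\}$. All discs are centered at $s_0e_1$. Let $\theta\in C_c^\infty(B_{\delta/2})$ be equal to $1$ on $B_{\delta/4}$. After a translation, we apply Lemma~\ref{lem:plane} to the data $\theta(u^0,u^1)$, with a toughness equal to $\kappa$ on $[s_0,s_0+\delta]$. We obtain a pair $(\tilde u,s)$, and $s$ determines $\Psi$. Since $\mathcal I(\varphi)\ge0$ for $\varphi\ge0$, the usual energy argument on cones shows that $\tilde u(t)$ is supported in $B_{\delta/2+t}$, where $\Psi=0$.

By~\cite[Theorem 3.1]{CS}, in its antiplane version, equation~\eqref{eq} with a prescribed crack and with $\Psi,\nabla\Psi\in L^\infty$ has a weak solution of bounded energy, with $\Psi\dot u$ as in Definition~\ref{def:dyn}, which attains its data strongly. Let $z$ be such a solution for the fixed crack $\Gamma_{s_0}$, the boundary datum $w_\e$, and the initial data $(1-\theta)(u^0,u^1)$. In $B_{\delta/2}\setminus\Gamma_{s_0}$ it solves the wave equation, so that $z=0$ in $B_{3\delta/16}$ for $t\le t_*$.

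Set $u:=\tilde u+z$, and take $\theta_1\in C_c^\infty(B_{3\delta/16})$ equal to $1$ on $B_{\delta/8}$. We split every test function as $\theta_1\varphi+(1-\theta_1)\varphi$. On the support of the first piece $u=\tilde u$, while the second piece vanishes near $\Gamma_{s(t_*)}\setminus\Gamma_{s_0}$. This gives (D1). It also gives (D3): the first piece is covered by~\eqref{IJ}, and $\mathcal J$ vanishes on the second one, as one sees by mollifying in $(t,x_1)$.

To prove (D2), let $\alpha\in C_c^\infty(0,t_*)$ and mollify in $t$. We test (D1) with $\alpha(1-\theta_1)(\dot u-\dot w_\e)_h-\alpha\theta_1\dot w_\e$, which takes values in $V_{s_0}^D$. As $\dot\rho_h$ is odd, $\int\alpha(f,\dot f_h)\de t\to-\frac12\int\dot\alpha\norm f^2\de t$ for every $f\in L^2(0,t_*;H)$. Using also~\eqref{fried}, we get
\[
\mathcal I(\alpha(1-\theta_1))=\int\big(\alpha\norm q^2+\dot\alpha\mathcal W\big)\de t.
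\]
By~\eqref{IJ}, $\mathcal I(\alpha\theta_1)=\int\alpha\kappa(s)\dot s\de t$. Adding, we find $\frac{\mathrm d}{\mathrm dt}(E-\mathcal W)=-\norm q^2-\kappa(s)\dot s$ in the sense of distributions. Since the data are attained strongly, (D2) follows.

If $t_*<T_\e$, we restart from a time $t_1\in(t_*/2,t_*)$ at which (D2) holds and which is a Lebesgue point of $t\mapsto(u(t),\dot u(t))\in V_L\times H$. At such a time the terminal terms of (D1) and (D3) on $[0,t_1]$ cancel the initial terms of the next step. By Lemma~\ref{lem:apriori} we have $s(t_1)\le s_1$, so the construction can be repeated, and it reaches $T_\e$ in finitely many steps.
\end{proof}

\section{A Uniform Decay Estimate}\label{sec:decay}

In this section $(u,s)$ is an arbitrary dynamic evolution. We set $\bar U(t):=U(\e t,s(t))$ and
\[
v:=\dot u,\qquad g:=\nabla\bar U,\qquad\zeta:=\nabla u-g,\qquad\Sigma:=\zeta+\Psi q,\qquad X:=\tfrac12\norm v^2+\tfrac12\norm\zeta^2.
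\]
By the minimality of $\bar U(t)$,
\begin{equation}\label{split}
E(t)=X(t)+\mathcal E(\e t,s(t)),
\end{equation}
so that $X\le C$ by~\eqref{apriori}.

\begin{theorem}\label{thm:decay}
There is $C>0$, independent of $\e$, $\delta$, and of the evolution, such that $\int_0^{T_\e}X\de t\le C$.
\end{theorem}

We first approximate $u$ by smooth functions away from the tip. Let $Pu:=\ddot u-\Div(\nabla u+\Psi^2\nabla\dot u)$.

\begin{lemma}\label{lem:approx}
Let $0<t_1<t_2<T_\e$ and $r_0\in(0,\delta)$, and let $Q:=\{t_1<t<t_2,\ r_0<r<7\delta,\ x\notin\Gamma_{s(t)}\}$. There are functions $u_j$, smooth in $Q$ up to each side of the crack and with $\partial_2u_j=0$ there, such that
\[
u_j\to u\ \text{ in }H^1(Q),\qquad\Psi\nabla\dot u_j\to q\ \text{ and }\ Pu_j\to0\ \text{ in }L^2(Q).
\]
\end{lemma}

\begin{proof}
We mollify in $y=(t,x)$, with $h$ much smaller than $r_0$. Near the crack, we first extend $u$ from the side under consideration by even reflection. The extension still solves $Pu=0$, because $\Psi$ is even in $x_2$. The first two convergences hold for $u_h$, by~\eqref{fried}. Let $D(y,y'):=\Psi(y')-\Psi(y)$, so that $\Psi^2(y')-\Psi^2(y)=2\Psi(y')D-D^2$. Writing $\rho_h$ for $\rho_h(y-y')$, we have
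\[
Pu_h(y)=Pu_h(y)-(Pu)_h(y)=\int2\nabla_x(\rho_hD)\cdot q(y')\de y'+\int\Div_x\nabla_{x'}(\rho_hD^2)\,v(y')\de y'.
\]
Both kernels involve only first derivatives of $\Psi$, and are bounded by $C_\delta h^{-3}1_{\{|y-y'|\le h\}}$. Hence $Pu_h$ is bounded in $L^2(Q)$. It tends to zero in the sense of distributions, and therefore weakly. By Mazur's lemma, suitable convex combinations of the $u_h$ have all the required properties.
\end{proof}

Let $N:=(\int_0^{T_\e}X\de t)^{1/2}$, which is finite. We may assume $T_\e>2$. We fix $\alpha\in C_c^\infty(0,T_\e)$ with $0\le\alpha\le1$, $|\dot\alpha|\le2$, and $\alpha=1$ on $[1,T_\e-1]$. By Lemma~\ref{lem:static},
\begin{equation}\label{Udot}
\norm{\partial_t\bar U}\le C(\e+\dot s),\qquad\int_0^{T_\e}(\e+\dot s+|\dot\alpha|)\de t\le C.
\end{equation}

\begin{lemma}\label{lem:kinetic}
We have $\int_0^{T_\e}\norm v^2\de t\le\frac12\int_0^{T_\e}\norm\zeta^2\de t+C(1+N)$.
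\end{lemma}

\begin{proof}
\emph{Step 1: away from the tip.} An $H^1$ function on $\Omega^\pm\cap\{r>2\delta\}$ can be extended to $\Omega^\pm$, increasing its Dirichlet integral at most by a factor which, by scaling, does not depend on $\delta$. So Poincar\'e's inequality holds uniformly on these sets. We apply it to $v-\dot w_\e$, which vanishes on $\partial_D\Omega$. Since $\nabla v=q$ for $r>2\delta$, we get
\begin{equation}\label{outside}
\iint_{\{r>2\delta\}}v^2\de x\de t\le C\int_0^{T_\e}(\norm q^2+\e^2)\de t\le C.
\end{equation}

\emph{Step 2: the multiplier.} Let
\[
\chi(r):=\min\big\{1,(1-\log(r/2\delta))_+\big\},\qquad Z(t,x):=\alpha(t)\chi(r)(x-s(t)e_1).
\]
The field $Z$ is supported in $\{r<6\delta\}$, is tangent to the crack, and satisfies
\begin{equation}\label{Z}
|Z|+|\nabla Z|+|Z|(|\nabla\Psi|+|\dot\Psi|)\le C,\qquad|\dot Z|\le C(\dot s+|\dot\alpha|).
\end{equation}
Away from the tip, $\bar U(t)$ and $\partial_t\bar U(t)$ are harmonic, with Neumann condition on the crack. By reflection and interior estimates on discs of radius comparable to $r$, the field $g$ is locally Lipschitz there, and
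\begin{equation}\label{gdot}
\big\lVert|Z|\dot g\big\rVert\le C\norm{\partial_t\bar U}\le C(\e+\dot s).
\end{equation}

Fix $r_0<\delta/2$, and multiply $Z$ by $\min\{1,(r/r_0-1)_+\}$, keeping its name for the moment. The bounds~\eqref{Z} and~\eqref{gdot} hold uniformly in $r_0$. Choose $Q$ as in Lemma~\ref{lem:approx}, with $\alpha$ supported in $(t_1,t_2)$. We replace $u$ by $u_j$ in the definitions of $v$, $\zeta$, $q$, and $\Sigma$, and we set $f:=Pu_j$. Then $\Sigma_2=0$ on the crack, and in $Q$
\[
\dot v=\Div\Sigma+f,\qquad\dot\zeta=\nabla v-\dot g,\qquad\partial_i\Sigma_l-\partial_l\Sigma_i=2(q_l\partial_i\Psi-q_i\partial_l\Psi).
\]
We expand $\iint\partial_t(v\,Z\cdot\zeta)=0$, write $\dot v\,Z\cdot\zeta=(\Div\Sigma+f)Z\cdot\Sigma-\Psi\dot v\,Z\cdot q$, and integrate by parts in $x$. No boundary term appears, and we obtain
\begin{equation}\label{mor}
\begin{aligned}
\frac12\iint v^2\Div Z&=\iint\Big(\frac12|\Sigma|^2\Div Z-\nabla Z\,\Sigma\cdot\Sigma\Big)+\iint v\,(\dot Z\cdot\zeta-Z\cdot\dot g)+\mathcal R,\\
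\mathcal R&:=\iint\big[2(Z\cdot\nabla\Psi)(\Sigma\cdot q)-2(\Sigma\cdot\nabla\Psi)(Z\cdot q)+fZ\cdot\Sigma-\Psi\dot v\,Z\cdot q\big].
\end{aligned}
\end{equation}

\emph{Step 3: the acceleration.} To estimate the last term of $\mathcal R$, let $b:=|Z|^2\Psi^2$. We multiply $\dot v=\Div\Sigma+f$ by $b\dot v$ and integrate by parts, first in $x$ and then in $t$:
\[
\iint b\dot v^2=\iint\Big[\dot v\,(bf-\nabla b\cdot\Sigma)+\dot b\,\zeta\cdot\nabla v+b\nabla v\cdot(\nabla v-\dot g)+\frac12\partial_t(b\Psi^2)|\nabla v|^2\Big].
\]
By~\eqref{Z} we have $|\nabla b|+|\dot b|\le C|Z|\Psi$ and $|\partial_t(b\Psi^2)|\le C\Psi^2$. Thus each $\nabla v$ on the right comes with a factor $\Psi$, and $\dot v$ comes with a factor $\sqrt b$. Denoting by $\norm\cdot_Q$ the norm of $L^2(Q)$, Young's inequality gives
\[
\norm{\sqrt b\,\dot v}_Q\le CS,\qquad S:=\norm\zeta_Q+\norm q_Q+\norm f_Q+\big\lVert|Z|\dot g\big\rVert_Q.
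\]
Consequently $|\mathcal R|\le C(\norm q_Q+\norm f_Q)S$.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:approx},~\eqref{apriori},~\eqref{Udot}, and~\eqref{gdot}, we have $\limsup_j|\mathcal R|\le C(1+N)$. The other terms of~\eqref{mor} pass to the limit as $j\to\infty$, and then, by dominated convergence, as $r_0\to0$. We have thus returned to the original $u$ and $Z$. Since $\norm v$ and $\norm\zeta$ are bounded,~\eqref{Udot},~\eqref{Z}, and~\eqref{gdot} show that the integral containing $\dot Z$ and $\dot g$ is at most $C$. As the dimension is two and $|r\chi'|\le1$,
\[
\Big|\frac12|\Sigma|^2\Div Z-\nabla Z\,\Sigma\cdot\Sigma\Big|=\alpha|r\chi'|\,\Big|\frac12|\Sigma|^2-(\Sigma\cdot\nabla r)^2\Big|\le\frac12|\Sigma|^2,
\]
and $\int\norm\Sigma^2\de t\le\int\norm\zeta^2\de t+C(1+N)$. Finally, $\frac12\Div Z$ is bounded, and it equals $1$ for $r<2\delta$ and $t\in[1,T_\e-1]$. The lemma follows from~\eqref{outside} and the boundedness of $\norm v$.
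\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We test (D1) with $\alpha(u-\bar U)$. Since $(g,\zeta)=0$, we get
\[
\int\alpha\norm\zeta^2\de t=\int\big[\alpha\norm v^2-\alpha(v,\partial_t\bar U)+\dot\alpha(v,u-\bar U)-\alpha(\Psi q,\zeta)\big]\de t.
\]
By~\eqref{apriori} and~\eqref{Udot}, it follows that $\int\norm\zeta^2\de t\le\int\norm v^2\de t+C(1+N)$. Together with Lemma~\ref{lem:kinetic}, this yields $N^2\le C(1+N)$.
\end{proof}

\begin{corollary}\label{cor:Y}
The continuous function
\begin{equation}\label{Y}
Y(t):=E^0-\mathcal E(0,s_0)-\int_0^t\norm q^2\de t'+\int_0^t\big(\mathcal G(\e t',s)-\kappa(s)\big)\dot s\de t'
\end{equation}
satisfies $|X-Y|\le C\sqrt\e$ a.e.\ in $(0,T_\e)$. In particular $Y\ge-C\sqrt\e$ everywhere.
\end{corollary}

\begin{proof}
By (D2),~\eqref{split}, and the chain rule, $X(t)-Y(t)=\mathcal W(t)-\int_0^t(g,\nabla\dot w_\e)\de t'$. The absolute value of this quantity is at most $C\e\int_0^{T_\e}(\norm\zeta+\norm q)\de t+C\e$. We conclude by H\"older's inequality,~\eqref{apriori}, and Theorem~\ref{thm:decay}.
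\end{proof}

\section{The Quasistatic Limit}\label{sec:limit}

For a nondecreasing $\ell\colon[0,T]\to[s_0,L)$ we denote by $\ell^\pm$ the one--sided limits, with $\ell^-(0):=\ell(0)$ and $\ell^+(T):=\ell(T)$. We write~\eqref{griffith} and~\eqref{jump} in the following form, see~\cite{KMZ,LT}.

\begin{definition}[Quasistatic evolution]
A nondecreasing function $\ell$ with $\ell(0)=s_0$ is a \emph{quasistatic Griffith evolution} if for every $\tau\in(0,T]$
\begin{itemize}
\item[(Q1)] $\mathcal G(\tau,\ell^-(\tau))\le\kappa(\ell^-(\tau))$;
\item[(Q2)] if this inequality is strict, then $\ell$ is constant in a neighborhood of $\tau$.
\end{itemize}
It is a \emph{vanishing viscosity solution} if, in addition,
\begin{itemize}
\item[(Q3)] $\mathcal G(\tau,\sigma)\ge\kappa(\sigma)$ whenever $\tau\in[0,T]$ and $\ell^-(\tau)<\sigma<\ell^+(\tau)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
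Assume (H1)--(H4). Let $(u_n,s_n)$ be dynamic evolutions with parameters $(\e_n,\delta_n)$, where $\delta_n\le\delta_0$ and $\e_n/\delta_n\to0$. Then there is a quasistatic Griffith evolution $\ell$ such that, along a subsequence,
\begin{gather}
s_n(\tau/\e_n)\to\ell(\tau)\quad\text{for every }\tau\in[0,T],\label{conv1}\\
u_n(\cdot/\e_n)\to U(\cdot,\ell(\cdot))\ \text{ in }L^2(0,T;V_L),\qquad\dot u_n(\cdot/\e_n)\to0\ \text{ in }L^2(0,T;H).\label{conv2}
\end{gather}
If moreover $\delta_n\to0$, then $\ell$ is a vanishing viscosity solution.
\end{theorem}

We add an index $n$ to all the quantities associated with $(u_n,s_n)$, and we set $\ell_n(\tau):=s_n(\tau/\e_n)$. Notice that $\e_n\to0$. Helly's theorem gives~\eqref{conv1} for some nondecreasing $\ell\le s_1$. By Theorem~\ref{thm:decay},
\begin{equation}\label{Xslow}
\int_0^TX_n(\tau/\e_n)\de\tau\le C\e_n,
\end{equation}
and~\eqref{conv2} follows from the continuity of $U$. By Corollary~\ref{cor:Y}, passing to a further subsequence we may assume
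\begin{equation}\label{Yae}
Y_n(\tau/\e_n)\to0\quad\text{for a.e.\ }\tau\in(0,T).
\end{equation}

\begin{lemma}\label{lem:Q12}
The function $\ell$ satisfies (Q1) and (Q2).
\end{lemma}

\begin{proof}
Let $\alpha\in C_c^1(0,T)$ be nonnegative, and let $\omega\in C_c^\infty(B_1(0))$ be equal to $1$ near the origin. In (D3) we take
\[
\varphi(t,x):=\e_n\,\alpha(\e_nt)\,\omega\big((x-s_n(t)e_1)/\delta_n\big).
\]
Since $|\dot\varphi|\le C_\alpha\e_n(\e_n+\dot s_n/\delta_n)$, the term of $\mathcal J(\varphi)$ containing $\dot\varphi$ is at most $C_\alpha\e_n/\delta_n$ in absolute value. In the other terms we replace $(\dot u_n,\nabla u_n)$ by $(0,g_n)$. By~\eqref{density} and~\eqref{Xslow}, the error is at most
\[
\frac{C_\alpha}{\delta_n}\int_0^T\Big(X_n(\tau/\e_n)+\sqrt{\delta_nX_n(\tau/\e_n)}\Big)\de\tau\le C_\alpha\Big(\frac{\e_n}{\delta_n}+\sqrt{\frac{\e_n}{\delta_n}}\Big).
\]
Recalling~\eqref{Gstat} and $G_n\le\kappa(s_n)$, we obtain
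\[
\int_0^T\alpha\,\mathcal G(\tau,\ell_n)\de\tau\le\int_0^T\alpha\,\kappa(\ell_n)\de\tau+o(1).
\]
Hence $\mathcal G(\tau,\ell(\tau))\le\kappa(\ell(\tau))$ a.e., and (Q1) follows by taking left limits.

Suppose now that the inequality in (Q1) is strict at $\tau_0$, and let $\sigma_0:=\ell^-(\tau_0)$. There are $c,h>0$ such that $\mathcal G(\tau,\sigma)-\kappa(\sigma)\le-c$ for $|\tau-\tau_0|\le h$ and $|\sigma-\sigma_0|\le h$. Choose $\tau_1\in(\tau_0-h,\tau_0)$ at which~\eqref{Yae} holds and with $\ell(\tau_1)>\sigma_0-h$. Let $\tau_2:=\min\{\tau_0+h,T\}$, and let $\hat\tau_n$ be the largest $\tau\in[\tau_1,\tau_2]$ with $\ell_n(\tau)\le\sigma_0+h$. By~\eqref{Y}, for large $n$,
\[
c\,\big(\ell_n(\hat\tau_n)-\ell_n(\tau_1)\big)\le Y_n(\tau_1/\e_n)-Y_n(\hat\tau_n/\e_n)\le Y_n(\tau_1/\e_n)+C\sqrt{\e_n}\to0.
\]
Thus eventually $\ell_n(\hat\tau_n)<\sigma_0+h$, so that $\hat\tau_n=\tau_2$. It follows that $\ell(\tau_2)=\ell(\tau_1)$.
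\end{proof}

The next lemma is where the viscoelastic paradox enters.

\begin{lemma}\label{lem:paradox}
Assume that $\delta_n\to0$, and let $t_n\in[0,T/\e_n]$.
\begin{itemize}
\item[(a)] If $t_n$ is bounded, then $s_n(t_n)\to s_0$.
\item[(b)] If $t_n\to\infty$, then $Y_n(t_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may pass to subsequences freely. In case (a) we set $I:=(0,\infty)$ and $\tau:=0$. In case (b) we assume $\e_nt_n\to\tau$, move the origin of time to $t_n$, and set $I:=(-\infty,0)$. By~\eqref{apriori}, on bounded subintervals of $I$ we have $s_n\to s$ uniformly, $u_n\rightharpoonup u$ weakly$^*$ in $L^\infty(V_L)\cap W^{1,\infty}(H)$, and $q_n$ converges weakly in $L^2$. Since $\delta_n\to0$, eventually $\Psi_n=1$ on each compact subset of $I\times\Omega^\pm$. Therefore $q_n$ and $\Psi_nq_n$ both converge weakly to $\nabla\dot u$. Moreover $u(t)\in w(\tau)+V_{s(t)}^D$ for a.e.\ $t$. Let $E$ be the energy of $u$.

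We claim that $u$ satisfies (D1) with $\Psi=1$, for test functions with compact support in $[0,\infty)$ in case (a) and in $I$ in case (b). By truncation it suffices to consider a bounded test function $\varphi$. Since points have zero capacity, there are Lipschitz functions $\omega_j\colon\R^2\to[0,1]$, vanishing near the origin, with $\omega_j\to1$ a.e.\ and $\nabla\omega_j\to0$ in $L^2$. The function $\omega_j(x-s(t)e_1)\varphi(t,x)$ is admissible for $u_n$ when $n$ is large. Letting $n\to\infty$ and then $j\to\infty$ proves the claim.

Let $\alpha\ge0$ be Lipschitz with compact support in $I$. Since the crack grows, $\alpha(t)(u(t)-u(t-h))/h$ is a test function for small $h>0$. We use the inequality $2(\dot u(t),\dot u(t)-\dot u(t-h))\ge\norm{\dot u(t)}^2-\norm{\dot u(t-h)}^2$ and let $h\to0$. As $\nabla\dot u\in L^2$, we find
\begin{equation}\label{KV}
\int_I\dot\alpha E\de t\le\int_I\alpha\norm{\nabla\dot u}^2\de t,
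\end{equation}
which is one half of the energy balance of~\cite{DL}. On the other hand, the oscillation of $\mathcal W_n$ on a bounded interval is $O(\e_n)$, so that (D2) gives
\[
\int_I\alpha\,\kappa(s_n)\dot s_n\de t=\int_I\dot\alpha E_n\de t-\int_I\alpha\norm{q_n}^2\de t+o(1).
\]
We write $\dot\alpha=\dot\alpha_+-\dot\alpha_-$. By the lower semicontinuity of the terms with $\dot\alpha_-$ and with $q_n$, and by~\eqref{KV},
\begin{equation}\label{defect}
\int_I\alpha\,\kappa(s)\dot s\de t\le\limsup_{n\to\infty}\int_I\dot\alpha_+(E_n-E)\de t.
\end{equation}

In case (a), take $\alpha$ increasing linearly from $0$ to $1$ on $[h,2h]$, equal to $1$ on $[2h,\Lambda]$, and then nonincreasing. By (D2), $E_n\le E^0+o(1)$ on bounded intervals. Hence
\[
\int_{s(2h)}^{s(\Lambda)}\kappa\de\sigma\le E^0-\frac1h\int_h^{2h}E\de t.
\]
By the initial conditions and (D1), the averages of $\nabla u$ and $\dot u$ on $(h,2h)$ converge weakly to $\nabla u^0$ and $u^1$ as $h\to0$. By convexity, the upper limit of the right--hand side is not positive. Thus $s(\Lambda)=s_0$ for every $\Lambda>0$, which proves (a).

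In case (b), take $\Lambda>1$ and $\alpha$ increasing linearly from $0$ to $1$ on $[-2\Lambda,-\Lambda]$, equal to $1$ on $[-\Lambda,-1/\Lambda]$, and then nonincreasing. Since $E(t)\ge\mathcal E(\tau,s(t))$, by~\eqref{split} we have $E_n-E\le X_n+o(1)$ on bounded intervals. By~\eqref{defect} and Theorem~\ref{thm:decay},
\[
\int_{s(-\Lambda)}^{s(-1/\Lambda)}\kappa\de\sigma\le\frac C\Lambda.
\]
Letting $\Lambda\to\infty$, we see that $s$ is constant. We return to the original time and fix $\Lambda$. Since $s_n(t_n)-s_n(t_n-\Lambda)\to0$, formula~\eqref{Y} gives $Y_n(t_n)\le Y_n(t)+o(1)$, uniformly for $t\in[t_n-\Lambda,t_n]$. Averaging in $t$, and using Corollary~\ref{cor:Y} and Theorem~\ref{thm:decay}, we get $\limsup_nY_n(t_n)\le C/\Lambda$. As $\Lambda$ is arbitrary and $Y_n\ge-C\sqrt{\e_n}$, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:Q12}, it remains to prove (Q3) when $\delta_n\to0$. Let $\ell^-(\tau)<a<b<\ell^+(\tau)$. For large $n$ there are $t_n^a<t_n^b$ with $s_n(t_n^a)=a$ and $s_n(t_n^b)=b$. By~\eqref{conv1}, both $\e_nt_n^a$ and $\e_nt_n^b$ tend to $\tau$. Since $a>s_0$, Lemma~\ref{lem:paradox}(a) implies $t_n^a\to\infty$. By Lemma~\ref{lem:paradox}(b), $Y_n(t_n^a)$ and $Y_n(t_n^b)$ tend to zero. Therefore~\eqref{Y} and the continuity of $\mathcal G$ yield
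\begin{equation}\label{heat}
\int_a^b\big(\mathcal G(\tau,\sigma)-\kappa(\sigma)\big)\de\sigma=\lim_{n\to\infty}\int_{t_n^a}^{t_n^b}\norm{q_n}^2\de t\ge0.
\end{equation}
Since $a$ and $b$ are arbitrary, (Q3) holds.
\end{proof}

Identity~\eqref{heat} also accounts for the energy which a vanishing viscosity solution loses in a jump. Along each part of the jump, the energy released in excess of the toughness is exactly the limit of the Kelvin--Voigt dissipation.

\section{The Limit Under a Proportional Loading}\label{sec:example}

We end with a case in which the limit is explicit and no subsequence is needed. Let $w(\tau)=\tau w_1$, with $w_1\in V_{s_0}$. Then $\mathcal G(\tau,\sigma)=\tau^2\mathcal G_1(\sigma)$, where $\mathcal G_1\ge0$ is continuous and integrable on $[s_0,L)$. By (H2) we can define the nondecreasing function
\[
\ell_*(\tau):=\inf\{\sigma\in[s_0,L):\tau^2\mathcal G_1(\sigma)<\kappa(\sigma)\},
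\]
which describes a crack stopping at the first barrier it meets, as in~\cite{NO}.

\begin{corollary}
If $\delta_n\to0$ and $\e_n/\delta_n\to0$, then every sequence of dynamic evolutions satisfies $s_n(\tau/\e_n)\to\ell_*(\tau)$ at every continuity point $\tau\in(0,T]$ of $\ell_*$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that $\ell(\tau)=\ell_*(\tau)$ for every vanishing viscosity solution $\ell$. Let $s_0<\sigma<\ell(\tau)$ and $\tau':=\inf\{\ell>\sigma\}\le\tau$. If $\ell$ jumps at $\tau'$, then $\mathcal G(\tau',\sigma)\ge\kappa(\sigma)$ by (Q3) and continuity. Otherwise $\ell(\tau')=\sigma$, $\tau'>0$, and $\ell$ is not constant near $\tau'$, so the same inequality follows from (Q2). Hence $\tau^2\mathcal G_1\ge\kappa$ on $(s_0,\ell(\tau))$, which gives $\ell(\tau)\le\ell_*(\tau)$.

Conversely, by (Q1), for every $\tau''<\tau$ we have $\mathcal G(\tau'',\ell^-(\tau))<\kappa(\ell^-(\tau))$, so that $\ell_*(\tau'')\le\ell(\tau)$. We conclude by letting $\tau''\to\tau$.
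\end{proof}

Suppose, for instance, that $\kappa$ has a narrow peak ahead of the tip. The limit crack does not cross it until the energy release rate reaches the height of the peak. A globally minimizing evolution feels only the area under the peak, which can be arbitrarily small. In this model, therefore, slow dynamics does not select the evolution of~\cite{FM} in general.

\begin{thebibliography}{99}

\bibitem{CS} M. Caponi and F. Sapio: A dynamic model for viscoelastic materials with prescribed growing cracks, \emph{Ann. Mat. Pura Appl.} \textbf{199} (2020), 1263--1292.

\bibitem{Ci} F. Cianci: Dynamic crack growth in viscoelastic materials with memory, arXiv:2510.20599.

\bibitem{DL} G. Dal Maso and C.J. Larsen: Existence for wave equations on domains with arbitrary growing cracks, \emph{Rend. Lincei Mat. Appl.} \textbf{22} (2011), 387--408.

\bibitem{DLT} G. Dal Maso, C.J. Larsen, and R. Toader: Existence for constrained dynamic Griffith fracture with a weak maximal dissipation condition, \emph{J. Mech. Phys. Solids} \textbf{95} (2016), 697--707.

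\bibitem{DS} G. Dal Maso and R. Scala: Quasistatic evolution in perfect plasticity as limit of dynamic processes, \emph{J. Dynam. Differential Equations} \textbf{26} (2014), 915--954.

\bibitem{DT} G. Dal Maso and R. Toader: On the Cauchy problem for the wave equation on time-dependent domains, \emph{J. Differential Equations} \textbf{266} (2019), 3209--3246.

\bibitem{Es} J.D. Eshelby: The elastic field of a crack extending non-uniformly under general anti-plane loading, \emph{J. Mech. Phys. Solids} \textbf{17} (1969), 177--199.

\bibitem{FM} G.A. Francfort and J.-J. Marigo: Revisiting brittle fracture as an energy minimization problem, \emph{J. Mech. Phys. Solids} \textbf{46} (1998), 1319--1342.

\bibitem{Fr} L.B. Freund: \emph{Dynamic Fracture Mechanics}, Cambridge University Press, 1990.

\bibitem{Fri} K.O. Friedrichs: The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} \textbf{55} (1944), 132--151.

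\bibitem{KMZ} D. Knees, A. Mielke, and C. Zanini: On the inviscid limit of a model for crack propagation, \emph{Math. Models Methods Appl. Sci.} \textbf{18} (2008), 1529--1569.

\bibitem{Ko} B.V. Kostrov: Unsteady propagation of longitudinal shear cracks, \emph{J. Appl. Math. Mech.} \textbf{30} (1966), 1241--1248.

\bibitem{LN} G. Lazzaroni and L. Nardini: On the quasistatic limit of dynamic evolutions for a peeling test in dimension one, \emph{J. Nonlinear Sci.} \textbf{28} (2018), 269--304.

\bibitem{LT} G. Lazzaroni and R. Toader: A model for crack propagation based on viscous approximation, \emph{Math. Models Methods Appl. Sci.} \textbf{21} (2011), 2019--2047.

\bibitem{LR} K. Liu and B. Rao: Exponential stability for the wave equations with local Kelvin--Voigt damping, \emph{Z. Angew. Math. Phys.} \textbf{57} (2006), 419--432.

\bibitem{Mo} C.S. Morawetz: The decay of solutions of the exterior initial-boundary value problem for the wave equation, \emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 561--568.

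\bibitem{NO} M. Negri and C. Ortner: Quasi-static crack propagation by Griffith's criterion, \emph{Math. Models Methods Appl. Sci.} \textbf{18} (2008), 1895--1925.

\bibitem{Ri} F. Riva: On the approximation of quasistatic evolutions for the debonding of a thin film via vanishing inertia and viscosity, \emph{J. Nonlinear Sci.} \textbf{30} (2020), 903--951.

\bibitem{RSS} F. Riva, G. Scilla, and F. Solombrino: The notions of inertial balanced viscosity and inertial virtual viscosity solution for rate-independent systems, \emph{Adv. Calc. Var.} \textbf{16} (2023).

\bibitem{Ro} T. Roub\'\i\v cek: Adhesive contact of visco-elastic bodies and defect measures arising by vanishing viscosity, \emph{SIAM J. Math. Anal.} \textbf{45} (2013), 101--126.

\bibitem{Te} L. Tebou: A constructive method for the stabilization of the wave equation with localized Kelvin--Voigt damping, \emph{C. R. Math. Acad. Sci. Paris} \textbf{350} (2012), 603--608.

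\end{thebibliography}

\end{document}
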